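\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\lambdahat}{\hat{\lambda}}
\newcommand{\Zli}{Z^{\mathrm{li}}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\ur}{\mathbf{r}}
\newcommand{\us}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uv}{\mathbf{v}}
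\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}

\begin{document}

\title[The uniform exponent of approximation on a quadric]
{On the uniform exponent of approximation to the real points of a
quadric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z\subset\bP^n(\bR)$ be the zero set of a rational quadratic form,
with $n\ge 2$, and suppose that $Z$ has points whose coordinates are
linearly independent over $\bQ$. We study the set of values taken at
these points by the exponent $\lambdahat$ of uniform simultaneous
rational approximation. A.~Po\"els and D.~Roy found its maximum: it is
$1$ if the form has Witt index at least $2$, and otherwise it is
$1/\rho$, where $\rho$ is the positive root of
$x^n=x^{n-1}+\cdots+x+1$. We show that in the first case the set of
values is the whole interval $[1/n,1]$. In the second case, which
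includes the spheres, we show that it contains $[1/n,1/2]$ and is dense
in $[1/n,1/\rho]$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 2$ and let $\xi=(1:\xi_1:\cdots:\xi_n)$ be a point of
$\bP^n(\bR)$. Its exponent of uniform rational approximation
$\lambdahat(\xi)$ is the least upper bound of the numbers $\lambda$ for
which the system
\[
 |x_0|\le X, \qquad
 \max_{1\le j\le n}|x_0\xi_j-x_j|\le X^{-\lambda}
\]
has a solution $(x_0,\dots,x_n)\neq 0$ in $\bZ^{n+1}$ as soon as $X$ is
large enough. If the coordinates of $\xi$ are linearly independent over
$\bQ$, then $1/n\le\lambdahat(\xi)\le 1$. If they are also algebraic,
then $\lambdahat(\xi)=1/n$ by a theorem of W.~M.~Schmidt (Corollary 1C
in Chapter VI of \cite{Sc}).

Let $q$ be a non-zero quadratic form on $\bQ^{n+1}$, possibly
degenerate, and let $Z$ be its zero set in $\bP^n(\bR)$. We write
$\Zli$ for the set of points of $Z$ whose coordinates are linearly
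independent over $\bQ$, and we assume throughout that
$\Zli\neq\emptyset$. The problem is to describe the \emph{spectrum}
\[
 \spec(Z)=\{\lambdahat(\xi)\,;\,\xi\in\Zli\}.
\]
Two quantities enter the answer. One is the Witt index $m$ of $q$, that
is, the largest number of pairwise orthogonal hyperbolic planes in
$\bQ^{n+1}$. The other is the positive root $\rho\in(1,2)$ of
\[
 x^n=x^{n-1}+\cdots+x+1.
\]

The parabola, formed by the points $(1:\xi_1:\xi_1^2)$, is the best
understood case. Here $\rho$ is the golden ratio. H.~Davenport and
W.~M.~Schmidt \cite{DS} proved that the spectrum lies in
$[1/2,1/\rho]$, and D.~Roy \cite{Ra} that it contains $1/\rho$.
Y.~Bugeaud and M.~Laurent \cite{BL} obtained further values from
Sturmian continued fractions, and Roy \cite{Rb} showed that the
spectrum is dense in $[1/2,1/\rho]$. A.~Po\"els \cite{Pb} has since
placed these examples in a common class.

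For other quadrics, the work done so far concerns the top of the
spectrum. Roy \cite{Rc} showed that the maximum is $1/\rho$ for every
conic. Using an inequality of A.~Marnat and N.~Moshchevitin \cite{MM},
D.~Kleinbock and Moshchevitin \cite{KM} proved the upper bound $1/\rho$
for spheres and for related quadrics in any dimension. Po\"els and Roy
then established the following facts (Theorems 1.1 and 2.2 of
\cite{PR}; see also \cite{Pa} for the case $m\ge 2$).
\begin{itemize}
\item[(PR1)] The maximum of $\spec(Z)$ is $1/\rho$ if $m\le 1$, and it
is $1$ if $m\ge 2$.
\item[(PR2)] If $m\le 1$, there exists $\epsilon>0$ such that only
countably many $\xi\in\Zli$ satisfy $\lambdahat(\xi)>1/\rho-\epsilon$.
\end{itemize}
These results do not say which numbers between $1/n$ and the maximum
occur. For the sphere in $\bR^3$, they do not even say whether the
maximum is an isolated value. We prove that the spectrum never has a
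gap, and we determine it completely when $m\ge 2$.

\begin{maintheorem}
If $m\ge 2$, then $\spec(Z)=[1/n,1]$. If $m\le 1$, then $\spec(Z)$
contains $[1/n,1/2]$ and is a dense subset of $[1/n,1/\rho]$.
\end{maintheorem}

For instance, on the sphere $\xi_1^2+\xi_2^2+\xi_3^2=1$ the exponent
takes all values in $[1/3,1/2]$ and a dense set of values in
$[1/2,\,0.5436\dots]$, while on the surface $\xi_3=\xi_1\xi_2$ it takes
all values in $[1/3,1]$. Together with (PR2), the theorem gives the
following dichotomy.

\begin{maincorollary}
The closure of $\spec(Z)$ is always an interval. The set $\spec(Z)$
itself is an interval if and only if $m\ge 2$.
\end{maincorollary}

The proof consists of two constructions. The first one, in
\S\S\ref{sec:sequences}--\ref{sec:exponent}, gives density in
$[1/2,1/\rho]$. It uses the recurrence by which extremal points are
built in \cite{PR}. We lower the exponent by letting $q$ take large
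values at the approximating integer points, as is done with
determinants of $2\times 2$ matrices in \cite{Rb}. For $n\ge 3$,
neither the matrix calculus of \cite{Rb} nor Jarn\'{\i}k's identity,
which is used there, is available. Instead we run the recurrence over
$\bZ[1/p]$, so that it converges both over $\bR$ and over $\bQ_p$. The
product formula then gives the exponent exactly, in terms of the ratio
of the two rates of convergence. (On the parabola, simultaneous real
and $p$-adic convergence was studied by D.~Zelo \cite{Ze}.)

The second construction, in \S\ref{sec:intervals}, gives the full
intervals. It is a form of A.~Khintchine's construction of singular
points \cite{Kh}, which was carried over to manifolds in \cite{KMW}. We
combine it with the intermediate value theorem, much as A.~Agin and
B.~Weiss do for the Dirichlet spectrum in \cite{AW}. For $m\le 1$ and
$n\ge 3$, we do not know whether $\spec(Z)$ contains an interval to the
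right of $1/2$.

\section{Notation and preliminary lemmas}
\label{sec:notation}

The letter $F$ stands for $\bR$ or for a field $\bQ_p$. We equip
$F^{n+1}$ and its exterior square with the Euclidean norm if $F=\bR$,
and with the maximum norm if $F=\bQ_p$. When both fields are in use,
the $p$-adic absolute value and norm carry an index $p$. The formula
\[
 \dist([\ux],[\uy])=\frac{\|\ux\wedge\uy\|}{\|\ux\|\,\|\uy\|}
\]
defines a complete metric on $\bP^n(F)$. If $\xi\in\bP^n(F)$ is
represented by a vector $\uv$ of norm $1$, we put
$L_\xi(\ux)=\|\ux\wedge\uv\|$. Thus
$L_\xi(\ux)=\|\ux\|\,\dist([\ux],\xi)\le\|\ux\|$ for $\ux\neq 0$. For
$\xi\in\bP^n(\bR)$ and $X\ge 1$, we put
\[
 \cL_\xi(X)=\min\{L_\xi(\uy)\,;\,\uy\in\bZ^{n+1},\ 0<\|\uy\|\le X\}.
\]
Then $\lambdahat(\xi)$ is the supremum of the numbers $\lambda$ with
$\cL_\xi(X)\le X^{-\lambda}$ for all large $X$. It is unchanged by the
action of $\mathrm{GL}_{n+1}(\bQ)$. So we are free to make a rational
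change of coordinates, and to multiply $q$ by a non-zero rational
number.

\begin{lemma}
\label{lemma:det}
For $\xi\in\bP^n(F)$ and $\uz_0,\dots,\uz_n\in F^{n+1}$, we have
\[
 |\det(\uz_0,\dots,\uz_n)|
 \le \sum_{k=0}^n \|\uz_k\|\prod_{j\neq k}L_\xi(\uz_j).
\]
\end{lemma}

\begin{proof}
Let $\uv$ be a representative of $\xi$ of norm $1$. If $F=\bR$, let $W$
be the hyperplane orthogonal to $\uv$. If $F=\bQ_p$, choose a
coordinate which has absolute value $1$ at $\uv$, and let $W$ be its
kernel. In both cases $\uz_j=c_j\uv+\uz_j'$ with $\uz_j'\in W$,
$|c_j|\le\|\uz_j\|$ and $\|\uz_j'\|\le L_\xi(\uz_j)$. On expanding the
determinant, only the terms in which $\uv$ occurs exactly once remain,
and each is bounded by the product of the norms of its rows.
\end{proof}

If $S$ is a subspace of $\bR^{n+1}$ defined over $\bQ$, its
\emph{height} $H(S)$ is the covolume of $S\cap\bZ^{n+1}$ in $S$. It is
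also the norm of a primitive integer vector of Pl\"ucker coordinates
of~$S$.

\begin{lemma}
\label{lemma:minkowski}
Let $\xi,\xi'\in\bP^n(\bR)$ and let $X\ge 1$.
\begin{itemize}
\item[(a)] We have $|\cL_\xi(X)-\cL_{\xi'}(X)|\le X\,\dist(\xi,\xi')$.
\item[(b)] If $\xi'\in\bP(S)$ for a subspace $S$ of dimension
$d+1\ge 2$ defined over $\bQ$, then
$\cL_{\xi'}(X)\le 4\sqrt{d}\,(H(S)/X)^{1/d}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from the triangle inequality for $\dist$. For (b), use
orthonormal coordinates $u_0,\dots,u_d$ on $S$ with first axis $\xi'$,
and put $\delta=(2H(S)/X)^{1/d}$. By Minkowski's theorem, $S$ contains
an integer point $\uy\neq 0$ with $|u_0|\le X/2$ and
$|u_1|,\dots,|u_d|\le\delta$. If $\sqrt{d}\,\delta\le 1/2$, then
$\|\uy\|\le X$ and $L_{\xi'}(\uy)\le\sqrt{d}\,\delta$. Otherwise
$\cL_{\xi'}(X)\le 1\le 2\sqrt{d}\,\delta$.
\end{proof}

We also need a normal form for $q$, close to the one in \S4 of
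\cite{PR}.

\begin{lemma}
\label{lemma:form}
The form $q$ is irreducible over $\bQ$. Up to a rational factor and a
rational change of coordinates, we have
\begin{equation}
\label{eq:form}
 q=T_0^2-a_1T_1^2-\cdots-a_nT_n^2,
\end{equation}
where $a_1,\dots,a_n$ are integers and $a_1$ is positive and not a
square.
\end{lemma}

\begin{proof}
If $q$ were semi-definite, or reducible over $\bQ$, then $Z$ would lie
in the union of two rational hyperplanes and $\Zli$ would be empty. So
$q$ is irreducible and can be brought to the shape \eqref{eq:form} with
integer coefficients and $a_1>0$. Suppose that $a_1$ is a square. By
irreducibility, we may assume that $a_2\neq 0$. The plane spanned by
the first two basis vectors $\ue_0,\ue_1$ is hyperbolic, so it contains
a rational point $\uv$ with $q(\uv)=2a_2$. Then
$q(x\ue_2+y\uv)=-a_2(x^2-2y^2)$. We complete $\ue_2,\uv$ to an
orthogonal basis and divide $q$ by $-a_2$. After rescaling the other
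basis vectors, we get \eqref{eq:form} with $a_1=2$.
\end{proof}

\section{Reflection sequences}
\label{sec:sequences}

Until the end of \S\ref{sec:exponent}, we assume that $q$ is given by
\eqref{eq:form}. We write $b(\ux,\uy)=q(\ux+\uy)-q(\ux)-q(\uy)$ for the
associated bilinear form. The recurrence below is that of Po\"els and
Roy \cite{PR}; we allow its terms to have denominators.

\begin{definition}
A \emph{reflection sequence} is a sequence $(\ux_i)_{i\ge 0}$ in
$\bQ^{n+1}$ such that $\ux_0,\dots,\ux_n$ are linearly independent,
$q(\ux_0)=\cdots=q(\ux_n)=1$, and
\begin{equation}
\label{eq:rec}
 \ux_{i+1}=b(\ux_{i-n},\ux_i)\,\ux_i-\ux_{i-n}\qquad(i\ge n).
\end{equation}
For such a sequence, we put $\Delta=\det(\ux_0,\dots,\ux_n)$ and
$t_i=b(\ux_i,\ux_{i+1})$ for $i\ge 0$.
\end{definition}

\begin{proposition}
\label{prop:formulas}
Let $(\ux_i)_{i\ge 0}$ be a reflection sequence. For each $i\ge n$, we
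have
\begin{itemize}
\item[(a)] $q(\ux_i)=1$,
\item[(b)] $t_i=b(\ux_{i-n},\ux_i)$,
\item[(c)] $\ux_i\wedge\ux_{i+1}=\ux_{i-n}\wedge\ux_i$,
\item[(d)] $\det(\ux_{i-n},\dots,\ux_i)=\pm\Delta$.
\end{itemize}
If $\ux_0,\dots,\ux_n$ have their coordinates in a subring of $\bQ$,
then so do all the $\ux_i$.
\end{proposition}

\begin{proof}
Put $t=b(\ux_{i-n},\ux_i)$. If $q(\ux_{i-n})=q(\ux_i)=1$, then
\eqref{eq:rec} gives $q(\ux_{i+1})=t^2-t^2+1=1$ and $t_i=2t-t=t$. This
proves (a) and (b) by induction. The other assertions are read directly
from \eqref{eq:rec}, the last one because $b$ has integer coefficients.
\end{proof}

The following family of sequences will provide all our examples.

\begin{example}
\label{example1}
Let $K=\bQ(\sqrt{a_1})\subset\bR$, with conjugation
$\alpha\mapsto\bar\alpha$. We identify $x\ue_0+y\ue_1$ with
$x+y\sqrt{a_1}$, so that
$\bQ^{n+1}=K\oplus\bQ\ue_2\oplus\cdots\oplus\bQ\ue_n$ and $q$ restricts
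to the norm on $K$.

Let $2\le j\le n$. The differences between consecutive terms of the
sequence $(a_1k^2+a_j)^{1/2}$ tend to the irrational number
$\sqrt{a_1}$ as $k\to\infty$. So there is an integer $k_j$ for which
$a_1k_j^2+a_j$ is positive and not a square. Choose positive integers
$u_j,v_j$ which solve the Pell equation
$u_j^2-(a_1k_j^2+a_j)v_j^2=1$, and put
$\alpha_j=u_j+k_jv_j\sqrt{a_1}$. Then $\alpha_j\neq 0$ and
$q(\alpha_j+v_j\ue_j)=1$. We also put $\alpha_0=\alpha_1=1$. These
choices are made once and for all.

For any $\eta\in K\setminus\bQ$ with $\eta\bar\eta=1$, the points
\[
 \ux_0=1,\qquad \ux_1=\eta,\qquad
 \ux_j=\eta^j\alpha_j+v_j\ue_j\quad(2\le j\le n)
\]
are linearly independent and $q$ takes the value $1$ at each of them.
They start a reflection sequence, which we call the \emph{sequence
attached to} $\eta$. It satisfies
\begin{equation}
\label{eq:gram}
 b(\ux_j,\ux_k)
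 =\eta^{k-j}\bar\alpha_j\alpha_k+\eta^{j-k}\alpha_j\bar\alpha_k
 \qquad(0\le j<k\le n).
\end{equation}
If $\eta\in\bZ[1/p,\sqrt{a_1}]$ for a prime $p$, all its terms belong
to $\bZ[1/p]^{n+1}$.
\end{example}

\section{Growth estimates}
\label{sec:growth}

We measure growth on the scale $X_i=\exp(\rho^i)$. The equation of
$\rho$ implies that $\rho^{-n}=2-\rho$, and so
\begin{equation}
\label{eq:scale}
 X_{i+1}=X_i^\rho,\qquad X_{i-n}\cdots X_{i-1}=X_i
 \et X_{i-n}=X_i^{2-\rho}.
\end{equation}
For non-negative quantities $f_i$ and $g_i$, the notation
$f_i\lesssim g_i$ means that, for each $\epsilon>0$, we have
$f_i\le X_i^\epsilon g_i$ from some index on. If $f_i$ and $g_i$ depend
on an auxiliary point $\uy$ or number $X$, this index must not depend
on it.

\begin{definition}
A reflection sequence has \emph{rate} $A>0$ over $F$ if, for the norms
of $F$, it satisfies
\[
 X_i^A\lesssim\|\ux_i\|\lesssim X_i^A
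 \et
 \|\ux_i\wedge\ux_{i+1}\|\lesssim X_i^{(\rho-1)A}.
\]
\end{definition}

The aim of this section is to produce sequences whose real and $p$-adic
rates have nearly any prescribed ratio.

\begin{lemma}
\label{lemma:linear}
There are constants $\kappa,c>0$, depending only on $n$, with the
following property. Let $s$, $C$ and $s_0,s_1,\dots$ be real numbers
such that
\[
 |s_i-s|\le C\quad(0\le i<n)
 \et
 |s_i-s_{i-1}-\cdots-s_{i-n}|\le C\quad(i\ge n).
\]
Then $s_i/\rho^i$ tends to a limit $a$ with $|a-\kappa s|\le cC$.
\end{lemma}

\begin{proof}
The column vectors $\us_i=(s_i,\dots,s_{i+n-1})$ satisfy
$\us_{i+1}=M\us_i+\uz_i$ with $\|\uz_i\|\le C$, where $M$ is the
companion matrix of $x^n-x^{n-1}-\cdots-1$. This matrix is non-negative
and irreducible, and has a positive diagonal entry. By the
Perron--Frobenius theorem, $(M/\rho)^i$ therefore tends to a matrix $P$
with positive entries. Hence
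\[
 \frac{\us_i}{\rho^i}
 =\Big(\frac{M}{\rho}\Big)^i\us_0
  +\sum_{k=0}^{i-1}\Big(\frac{M}{\rho}\Big)^{i-1-k}
    \frac{\uz_k}{\rho^{k+1}}
 \ \longrightarrow\
 P\Big(\us_0+\sum_{k=0}^\infty\frac{\uz_k}{\rho^{k+1}}\Big).
\]
We take for $\kappa$ the sum of the entries in the first row of $P$.
\end{proof}

\begin{proposition}
\label{prop:growth}
For each $C\ge 1$, there are constants $R_0$ and $C'$, depending only
on $n$ and $C$, with the following property. Let $R\ge R_0$, and let
$(\ux_i)_{i\ge 0}$ be a reflection sequence such that, over $F$, the
numbers
\begin{equation}
\label{eq:initial}
 \frac{\|\ux_j\|}{R^j}\quad(0\le j\le n)
 \et
 \frac{|b(\ux_j,\ux_k)|}{R^{k-j}}\quad(0\le j<k\le n)
\end{equation}
all lie in $[C^{-1},C]$. Then this sequence has a rate $A$ over $F$,
and
\[
 |(\rho-1)A-\kappa\log R|\le C'.
\]
\end{proposition}

\begin{proof}
We take $R_0\ge 4C^2$ and write $b_{j,k}=|b(\ux_j,\ux_k)|$. Choose
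$c_0>0$, depending on the sequence, such that
$\|\ux_j\wedge\ux_k\|\le c_0b_{j,k}$ for $0\le j<k\le n$. We claim
that
\begin{equation}
\label{eq:claim}
 4\le b_{j,j+1}\le b_{j,j+2}\le\cdots\le b_{j,k}
 \et
 \|\ux_j\wedge\ux_k\|\le 2^kc_0b_{j,k}
\end{equation}
whenever $0\le j<k\le j+n$. For $k\le n$, this follows from the
hypothesis. Suppose that it holds up to some $k\ge n$. Then it holds
for the pair $(k,k+1)$, by parts (b) and (c) of Proposition
\ref{prop:formulas} and the case of the pair $(k-n,k)$. Now let
$k-n<j<k$. The induction hypothesis gives
\[
 b_{k-n,j}\le b_{k-n,k}=|t_k|\le\tfrac14|t_k|\,b_{j,k}.
\]
Since $\ux_{k+1}=t_k\ux_k-\ux_{k-n}$, we deduce that
\begin{equation}
\label{eq:ratio}
 \tfrac34|t_k|\,b_{j,k}\le b_{j,k+1}\le\tfrac54|t_k|\,b_{j,k}.
\end{equation}
In particular $b_{j,k+1}\ge b_{j,k}$, as $|t_k|\ge 4$. In the same way,
\[
 \|\ux_j\wedge\ux_{k+1}\|
 \le 2^kc_0\big(|t_k|\,b_{j,k}+b_{k-n,j}\big)
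 \le\tfrac53\,2^kc_0b_{j,k+1}.
\]
This proves \eqref{eq:claim}, and with it \eqref{eq:ratio}.

For $i\ge n$, Proposition \ref{prop:formulas} (b) yields
\[
 \frac{|t_i|}{|t_{i-n}\cdots t_{i-1}|}
 =\prod_{k=i-n+1}^{i-1}\frac{b_{i-n,k+1}}{|t_k|\,b_{i-n,k}}.
\]
The factors with $k\ge n$ lie in $[3/4,5/4]$ by \eqref{eq:ratio}, and
those with $k<n$ lie in $[C^{-3},C^3]$ by hypothesis. So Lemma
\ref{lemma:linear} applies to $s_i=\log|t_i|$ and $s=\log R$, with
$n\log(2C^3)$ in place of $C$. It shows that $s_i/\rho^i$ tends to a
limit $a$ with $|a-\kappa\log R|\le C'$, where $C'=cn\log(2C^3)$. We
take $R_0$ large enough to ensure that $a>0$, and we put
$A=a/(\rho-1)$. Then \eqref{eq:claim} gives
\[
 \|\ux_i\wedge\ux_{i+1}\|\le 2^{i+1}c_0|t_i|\lesssim X_i^{(\rho-1)A}.
\]

Finally, we have $\|\ux_0\|\le\cdots\le\|\ux_n\|$. As $|t_i|\ge 4$, it
follows from \eqref{eq:rec}, by induction, that the norms keep
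increasing and that $\|\ux_{i+1}\|/(|t_i|\,\|\ux_i\|)\in[3/4,5/4]$ for
$i\ge n$. Therefore
\[
 \log\|\ux_i\|=s_0+\cdots+s_{i-1}+O(i)=(A+o(1))\rho^i.
 \qedhere
\]
\end{proof}

\begin{example}
\label{example2}
We continue Example \ref{example1}. Fix a prime $p$ which splits in
$K$, and a prime ideal $\mathfrak{p}$ above $p$ in the ring of integers
$\cO_K$. This ideal defines an embedding of $K$ in $\bQ_p$. If $\varpi$
generates a positive power of $\mathfrak{p}$, then $\bar\varpi/\varpi$
is a unit of $\cO_K[1/p]$ of norm $1$, and its $p$-adic absolute value
exceeds $1$. Some positive power $\pi$ of this unit is congruent to $1$
modulo the index of $\bZ[\sqrt{a_1}]$ in $\cO_K$. Thus
\[
 \pi\in\bZ[1/p,\sqrt{a_1}],\qquad \pi\bar\pi=1 \et |\pi|_p>1.
\]
Fix also a unit $\omega>1$ of $\bZ[\sqrt{a_1}]$ of norm $1$. It has
$|\omega|_p=1$.

Let $\theta>0$. For each integer $\ell\ge 1$, we can choose $k\in\bZ$
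so that $\eta=\omega^k\pi^\ell$ satisfies
\[
 \log|\eta|_p=\ell\log|\pi|_p
 \et
 \big|\log|\eta|-\theta^{-1}\log|\eta|_p\big|\le\log\omega.
\]
This $\eta$ has norm $1$ and differs from $\pm 1$, so it is irrational.
The sequence attached to it lies in $\bZ[1/p]^{n+1}$. For $j\le n$, the
first two coordinates of $\ux_j$ are
\[
 \frac{\eta^j\alpha_j+\eta^{-j}\bar\alpha_j}{2}
 \et
 \frac{\eta^j\alpha_j-\eta^{-j}\bar\alpha_j}{2\sqrt{a_1}},
\]
and the others do not depend on $\eta$. In view of \eqref{eq:gram},
there is thus a constant $C$ such that, for all large $\ell$, the
hypothesis of Proposition \ref{prop:growth} holds over $\bR$ with
$R=|\eta|$ and over $\bQ_p$ with $R=|\eta|_p$. So, for large $\ell$,
the sequence has a rate $A_\ell$ over $\bR$ and a rate $B_\ell$ over
$\bQ_p$, and
\[
 \frac{B_\ell}{A_\ell}
 =\frac{\kappa\log|\eta|_p+O(1)}{\kappa\log|\eta|+O(1)}
 \ \longrightarrow\ \theta
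 \qquad(\ell\to\infty).
\]
\end{example}

\section{Construction of a point on the quadric}
\label{sec:point}

The next result will be applied to one and the same sequence over $\bR$
and over $\bQ_p$.

\begin{proposition}
\label{prop:limit}
Let $(\ux_i)_{i\ge 0}$ be a reflection sequence of rate $A$ over $F$.
Then $[\ux_i]$ converges in $\bP^n(F)$ to a zero $\xi$ of $q$, and
\begin{equation}
\label{eq:Lx}
 L_\xi(\ux_i)\lesssim X_i^{-A}.
\end{equation}
Moreover, if a point $\uy\in F^{n+1}$ is written as
$\uy=c_{i-n}\ux_{i-n}+\cdots+c_i\ux_i$, then
\begin{equation}
\label{eq:coeff}
 |c_j|\lesssim X_j^A\big(L_\xi(\uy)+X_i^{-2A}\|\uy\|\big)
 \qquad(i-n\le j\le i).
\end{equation}
\end{proposition}

\begin{proof}
By the definition of the rate, we have
\[
 \dist([\ux_i],[\ux_{i+1}])
 \lesssim X_i^{(\rho-1)A}X_i^{-A}X_{i+1}^{-A}=X_i^{-2A}.
\]
Summing these bounds, we find that $[\ux_i]$ converges to a point $\xi$
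with $\dist([\ux_i],\xi)\lesssim X_i^{-2A}$. This gives \eqref{eq:Lx}.
The function $|q(\ux)|/\|\ux\|^2$ is continuous on $\bP^n(F)$ and
equals $\|\ux_i\|^{-2}$ at $[\ux_i]$, so it vanishes at $\xi$.

By Cramer's rule and Proposition \ref{prop:formulas} (d), the number
$\pm\Delta c_j$ is the determinant of $\ux_{i-n},\dots,\ux_i$ with
$\ux_j$ replaced by $\uy$. We bound it by Lemma \ref{lemma:det}, using
\eqref{eq:Lx} and the relation $X_{i-n}\cdots X_i=X_i^2$ from
\eqref{eq:scale}. The term which contains $\|\uy\|$ is
$\lesssim X_j^AX_i^{-2A}\|\uy\|$. For $k\neq j$, the term which
contains $\|\ux_k\|$ is
\[
 \lesssim X_k^{2A}X_j^AX_i^{-2A}L_\xi(\uy)\le X_j^AL_\xi(\uy).
\]
Adding these terms gives \eqref{eq:coeff}.
\end{proof}

\section{Computation of the exponent}
\label{sec:exponent}

We now compute $\lambdahat$ at the real limit point, and deduce the
density part of the theorem.

\begin{proposition}
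\label{prop:exponent}
Let $(\ux_i)_{i\ge 0}$ be a reflection sequence in $\bZ[1/p]^{n+1}$, of
rate $A$ over $\bR$ and of rate $B$ over $\bQ_p$. Suppose that
\begin{equation}
\label{eq:AB}
 A+B\le\rho(A-B).
\end{equation}
Then the limit $\xi$ of $[\ux_i]$ in $\bP^n(\bR)$ belongs to $\Zli$,
and
\[
 \lambdahat(\xi)=\frac{A-B}{\rho(A+B)-2B}.
\]
\end{proposition}

\begin{proof}
Put $\sigma=A+B$, $w=\rho\sigma-2B$ and $\lambda=(A-B)/w$. The
hypothesis \eqref{eq:AB} implies that $A>B$, and it can be rewritten as
$(\rho-1)\sigma\ge 2\rho B$. So we have
\begin{equation}
\label{eq:w}
 w\ge\sigma,\qquad (1-\lambda)w=(\rho-1)\sigma \et 0<\lambda<1.
\end{equation}

A non-zero vector with coordinates in $\bZ[1/p]$ becomes integral when
multiplied by its $p$-adic norm. Thus $\uy_i=\|\ux_i\|_p\,\ux_i$ is an
integer point, and by \eqref{eq:Lx} it satisfies
\begin{equation}
\label{eq:y}
 \|\uy_i\|=X_i^{\sigma+o(1)} \et L_\xi(\uy_i)\lesssim X_i^{B-A}.
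\end{equation}
For the same reason, the plane $S_i$ spanned by $\ux_i$ and $\ux_{i+1}$
has height
\begin{equation}
\label{eq:H}
 H(S_i)\le\|\ux_i\wedge\ux_{i+1}\|\,\|\ux_i\wedge\ux_{i+1}\|_p
 \lesssim X_i^{(\rho-1)\sigma}=X_i^{(1-\lambda)w}.
\end{equation}

If a linear form with integer coefficients vanishes at $\xi$, its value
at $\uy_i$ is an integer of size $O(L_\xi(\uy_i))$, and so is zero for
all large $i$. The form is then zero, by Proposition
\ref{prop:formulas} (d). Hence $\xi\in\Zli$.

We next show that $\lambdahat(\xi)\ge\lambda$. Given a large number
$X$, choose $i$ such that $\|\uy_i\|\le X<\|\uy_{i+1}\|$. If
$X\le X_i^w$, then
\[
 \cL_\xi(X)\le L_\xi(\uy_i)\lesssim X_i^{-\lambda w}\le X^{-\lambda}.
\]
If $X>X_i^w$, we apply Lemma \ref{lemma:minkowski} with $S=S_i$ and
$\xi'=[\uy_{i+1}]$. Using \eqref{eq:w}, \eqref{eq:y} and \eqref{eq:H},
we get
\[
 \cL_\xi(X)\le\frac{4H(S_i)}{X}+L_\xi(\uy_{i+1})
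 \lesssim\frac{X_i^{(1-\lambda)w}}{X}+\|\uy_{i+1}\|^{-\lambda w/\sigma}
 \le 2X^{-\lambda}.
\]
Since $X_i\le X^{2/\sigma}$ for large $X$, in both cases we have
$\cL_\xi(X)\le X^{-\lambda+o(1)}$, as required.

For the reverse inequality, fix $\epsilon$ with $0<\epsilon<w$, and let
$\uy\in\bZ^{n+1}$ satisfy
\begin{equation}
\label{eq:small}
 \|\uy\|\le X_i^{w-\epsilon} \et L_\xi(\uy)\le X_i^{B-A-\epsilon}.
\end{equation}
We claim that $\uy=0$ if $i$ is large enough. Write
$\uy=c_{i-n}\ux_{i-n}+\cdots+c_i\ux_i$. By Cramer's rule, the numbers
$\Delta c_j$ belong to $\bZ[1/p]$. Every non-zero element $r$ of this
ring has $|r|\,|r|_p\ge 1$. So an estimate
$|c_j|\,|c_j|_p\lesssim X_i^{-\epsilon}$ forces $c_j=0$ for large $i$.
We obtain such an estimate for each $j$ in turn. Two bounds will be
used repeatedly:
\begin{equation}
\label{eq:padic}
 |c_j|_p\lesssim X_j^B\quad(j\le i)
 \et
 X_j^\sigma\le X_i^{A-B}\quad(j<i).
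\end{equation}
The first follows from \eqref{eq:coeff} over $\bQ_p$, because
$\|\uy\|_p\le 1$. The second follows from \eqref{eq:AB}.

We start with $j=i-n$. By \eqref{eq:scale}, we have
$X_{i-n}^\sigma=X_i^{(2-\rho)\sigma}=X_i^{2A-w}$. Therefore
\eqref{eq:coeff} over $\bR$, together with \eqref{eq:small} and
\eqref{eq:padic}, gives
\[
 |c_{i-n}|\,|c_{i-n}|_p
 \lesssim X_{i-n}^\sigma L_\xi(\uy)+X_i^{-w}\|\uy\|
 \le 2X_i^{-\epsilon}.
\]
Thus $c_{i-n}=0$. The coordinates of $\uy$ in the next basis
$\ux_{i-n+1},\dots,\ux_{i+1}$ are then $c_{i-n+1},\dots,c_i,0$, and we
may use \eqref{eq:coeff} with $i+1$ in place of $i$. Since
$w-2\rho A=\rho(B-A)-2B\le B-A$, this gives the better bound
\begin{equation}
\label{eq:better}
 |c_j|\lesssim X_j^A\big(L_\xi(\uy)+X_i^{-2\rho A}\|\uy\|\big)
 \le 2X_j^AX_i^{B-A-\epsilon}
 \qquad(i-n<j\le i).
\end{equation}
For $j<i$, we deduce from \eqref{eq:padic} and \eqref{eq:better} that
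$|c_j|\,|c_j|_p\lesssim X_i^{-\epsilon}$, so $c_j=0$. We are left with
$\uy=c_i\ux_i$. Then $|c_i|_p\le\|\ux_i\|_p^{-1}\lesssim X_i^{-B}$,
while \eqref{eq:better} gives $|c_i|\lesssim X_i^{B-\epsilon}$. So
$c_i=0$, and the claim is proved.

The claim means that $\cL_\xi(X_i^{w-\epsilon})>X_i^{B-A-\epsilon}$ for
all large $i$. Hence $\lambdahat(\xi)\le(A-B+\epsilon)/(w-\epsilon)$,
and we let $\epsilon$ tend to $0$.
\end{proof}

\begin{corollary}
\label{cor:dense}
The closure of $\spec(Z)$ contains $[1/2,1/\rho]$.
\end{corollary}

\begin{proof}
Let $0<\theta<(\rho-1)/(\rho+1)$. Condition \eqref{eq:AB} is equivalent
to $B/A\le(\rho-1)/(\rho+1)$, so the sequences of Example
\ref{example2} satisfy it for large $\ell$. By Proposition
\ref{prop:exponent}, their real limit points lie in $\Zli$, and their
exponents tend to
\[
 \frac{1-\theta}{\rho-(2-\rho)\theta}
\]
as $\ell\to\infty$. When $\theta$ runs through the above interval, this
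quantity takes every value strictly between $1/(\rho^2-\rho+1)$ and
$1/\rho$. Finally $\rho^2-\rho+1\ge 2$, because
$\rho^n\ge\rho^{n-1}+\rho^{n-2}$.
\end{proof}

\section{Intervals of exponents}
\label{sec:intervals}

For the second construction, we view a piece of $Z$ as a graph. By a
\emph{box} we mean a product of non-empty open intervals.

\begin{lemma}
\label{lemma:chart}
After a rational change of coordinates, there exist a box
$U\subseteq\bR^{n-1}$ and a real analytic function $f$ on $U$ with the
following properties.
\begin{itemize}
\item[(a)] For each $\uu=(u_2,\dots,u_n)\in U$, the point
$\Phi(\uu)=(1:f(\uu):u_2:\cdots:u_n)$ lies on $Z$.
\item[(b)] If $m\ge 2$, then $f$ is a polynomial with rational
coefficients, of degree at most $1$ in each variable.
\item[(c)] The points $\uu$ with $\Phi(\uu)\in\Zli$ and
$\lambdahat(\Phi(\uu))=1/n$ are dense in $U$.
\end{itemize}
\end{lemma}

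\begin{proof}
If $m\le 1$, we keep the form \eqref{eq:form} and take
$f(\uu)=((1-a_2u_2^2-\cdots-a_nu_n^2)/a_1)^{1/2}$ on a small box around
the origin. If $m\ge 2$, we can write $q=T_0T_1-f(T_2,\dots,T_n)$ for a
quadratic form $f$ on $\bQ^{n-1}$ which has a hyperbolic plane. Let
$\uv,\uv'$ be a basis of this plane with $f(x\uv+y\uv')=xy$, and let
$\uz$ run through a basis of its orthogonal complement. Then $\uv$,
$\uv'$ and the points $\uz+\uv-f(\uz)\uv'$ form a basis of $\bQ^{n-1}$
made of zeros of $f$. In this basis $f$ has no square terms, and we
take $U=\bR^{n-1}$. This gives (a) and (b).

Let $\vartheta$ be a real algebraic number of degree at least
$3^{n-1}$. The monomials of degree at most $2$ take distinct powers
$\vartheta^k$, with $0\le k<3^{n-1}$, as their values at the point
$(\vartheta,\vartheta^3,\dots,\vartheta^{3^{n-2}})$. So no non-zero
rational polynomial of degree at most $2$ vanishes at this point, nor
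at any of its translates by $\bQ^{n-1}$. Let $\uu\in U$ be such a
translate. The coordinates of $\Phi(\uu)$ are algebraic. If they were
linearly dependent over $\bQ$, we would have $f(\uu)=h(\uu)$ for a
rational polynomial $h$ of degree at most $1$. The polynomial
$q(1,h(T_2,\dots,T_n),T_2,\dots,T_n)$ would vanish at $\uu$, hence
identically, and $q$ would have a rational linear factor, contrary to
Lemma \ref{lemma:form}. Thus $\Phi(\uu)\in\Zli$, and
$\lambdahat(\Phi(\uu))=1/n$ by Schmidt's theorem. This proves (c).
\end{proof}

\begin{proposition}
\label{prop:interval}
Put $d=1$ if $m\ge 2$, and $d=2$ otherwise. Then $\spec(Z)$ contains
$[1/n,1/d]$.
\end{proposition}

\begin{proof}
We use the notation of Lemma \ref{lemma:chart}. Its part (c) provides
the value $1/n$, so we fix $\lambda$ with $1/n<\lambda\le 1/d$. For
$\uu\in U$ and $X,Y\ge 1$, put
\[
 \psi(\uu,X)=\frac{X^\lambda\,\cL_{\Phi(\uu)}(X)}{\log(3X)}
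 \et
 \Psi_Y(\uu)=\sup_{X\ge Y}\psi(\uu,X)\in[0,\infty].
\]
By Lemma \ref{lemma:minkowski} (a), the supremum of $\psi(\uu,X)$ over
a bounded range of $X$ is a continuous function of $\uu$. In
particular, $\Psi_Y$ is lower semi-continuous on $U$.

By a \emph{grid segment} we mean a compact segment in $U$, parallel to
a coordinate axis, on which the $n-2$ constant coordinates are
rational. Its image under $\Phi$ satisfies $n-2$ independent rational
linear equations. If $m\ge 2$ it satisfies one more, by Lemma
\ref{lemma:chart} (b). So this image lies in $\bP(S)$ for a subspace
$S$ of dimension $d+1$ defined over $\bQ$. Since $\lambda\le 1/d$,
Lemma \ref{lemma:minkowski} (b) shows that $\psi(\uu,X)\to 0$ as
$X\to\infty$, uniformly on the segment. Consequently $\Psi_Y$ is finite
and continuous on each grid segment, and tends to $0$ there as
$Y\to\infty$.

Every rational point of $U$ lies on a grid segment. So we can fix $Y_0$
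for which the set
\[
 \Omega=\{\ur\in U\cap\bQ^{n-1}\,;\,\Psi_{Y_0}(\ur)<1\}
\]
is not empty. Let $E$ be the closure of $\Omega$ in $U$. It is a
non-empty locally compact space, on which $\Psi_{Y_0}\le 1$. For each
integer $Y\ge Y_0$ and each non-zero rational linear form $h$ on
$\bR^{n+1}$, consider the open subsets of $E$ given by
\[
 E_Y=\{\uu\in E\,;\,\Psi_Y(\uu)>1/2\}
 \et
 E^h=\{\uu\in E\,;\,h(1,f(\uu),\uu)\neq 0\}.
\]
We claim that they are dense in $E$. To prove this, we fix
$\ur\in\Omega$ and a box $W$ with $\ur\in W\subseteq U$, and we show
that $W$ meets both sets.

The set $E_Y$ decreases as $Y$ increases, so we may assume that
$\Psi_Y(\ur)<1/2$. After shrinking $W$, we may also assume that
\begin{equation}
\label{eq:past}
 \sup_{Y_0\le X\le Y}\psi(\uu,X)<1\qquad(\uu\in W).
\end{equation}
By Lemma \ref{lemma:chart} (c), some $\uu\in W$ has
$\lambdahat(\Phi(\uu))<\lambda$, and so $\Psi_Y(\uu)=\infty$. By lower
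semi-continuity, there is a rational point $\ur'\in W$ with
$\Psi_Y(\ur')>1$. Changing one coordinate at a time, we join $\ur$ to
$\ur'$ by a path in $W$ made of finitely many grid segments. The
function $\Psi_Y$ is continuous along this path, so it takes the value
$3/4$ on it. As rational points are dense in the path, one of them
satisfies $1/2<\Psi_Y<1$. By \eqref{eq:past}, this point belongs to
$\Omega$, and hence to $E_Y\cap W$.

Suppose now that $W$ does not meet $E^h$. Then the analytic function
$g(\uu)=h(1,f(\uu),\uu)$ vanishes on $\Omega\cap W$. Since $\Psi_{Y_0}$
is continuous on grid segments, each point of $\Omega\cap W$ is a limit
of other points of $\Omega\cap W$ along each coordinate direction. So,
if an analytic function vanishes on $\Omega\cap W$, its first partial
derivatives vanish there too. By induction, all derivatives of $g$
vanish at $\ur$, and $g$ is zero on $U$. This contradicts Lemma
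\ref{lemma:chart} (c), and the claim is proved.

By Baire's theorem, some point $\uu\in E$ lies in all the sets $E_Y$
and $E^h$. Then $\xi=\Phi(\uu)$ belongs to $\Zli$ and satisfies
\[
 \frac12\le\limsup_{X\to\infty}
 \frac{X^\lambda\,\cL_\xi(X)}{\log(3X)}\le 1.
\]
Therefore $\lambdahat(\xi)=\lambda$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of the Theorem and of the Corollary]
If $m\ge 2$, Proposition \ref{prop:interval} gives
$\spec(Z)=[1/n,1]$. Suppose that $m\le 1$. Then $\spec(Z)$ is contained
in $[1/n,1/\rho]$ by (PR1). It contains $[1/n,1/2]$ by Proposition
\ref{prop:interval}, and its closure contains $[1/2,1/\rho]$ by
Corollary \ref{cor:dense}. This proves the theorem. In the case
$m\le 1$, the spectrum contains both $1/n$ and $1/\rho$, but by (PR2)
it has only countably many elements in some neighbourhood of $1/\rho$.
So it is not an interval, and the corollary follows.
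\end{proof}

\end{document}
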